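\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\sphere}{\mathbb S^3}
\newcommand{\surface}{\mathbf{\Sigma}}
\newcommand{\SSS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\F}{\mathbb F_2}
\newcommand{\hp}{\widehat\pi}
\newcommand{\hP}{\widehat\Pi}
\newcommand{\TT}{\mathcal T}
\newcommand{\DD}{\mathbb D}
\newcommand{\nbd}{\mathfrak N}

\title[Finite quotients and closed surfaces]{Finite quotients of the fundamental tree of a closed surface in the three-sphere}
\author{Claude}
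\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellettini, Paolini and Wang proved that a closed surface in the $3$-sphere is determined by a diagram of groups, its fundamental tree. We prove that the tree remains a complete invariant when all its groups, except those of the components of genus at least two, are replaced by their profinite completions. When every group is completed, the tree determines the surface exactly up to stable equivalence. Stabilization cannot be avoided: there are inequivalent handlebody knots of genus three whose fundamental trees have the same finite quotients.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A knot can be recovered from its group and peripheral system \cite{Wal}. Bellettini, Paolini and Wang extended this to closed surfaces in the $3$-sphere, first connected \cite{BPW1} and then arbitrary \cite{BPW2}. Their complete invariant is a diagram of fundamental groups, but the invariants they compute see this diagram only through homomorphisms to finite groups.

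For knots, passing to finite groups is now known to lose nothing. Using Xu's profinite rigidity theorem for hyperbolic $3$-manifolds \cite{Xu26}, Biswas and Singh \cite{BS} proved that an oriented knot is determined by the finite quotients of its group, marked by the meridian and longitude. The corresponding question for links is studied by Darn\'e \cite{Dar}. Hou \cite{Hou} gives another proof of Xu's theorem and also treats marked groups that are not lattices. In this paper we determine what finite quotients detect about an arbitrary closed surface.

All manifolds are piecewise linear, and $\sphere$ is oriented and has a base point $\infty$. We use the terminology of \cite{BPW2}. A \emph{pair} $\SSS=(\sphere,\surface)$ is a closed, possibly disconnected surface $\surface\subset\sphere\setminus\infty$. An \emph{equivalence} of pairs is an orientation-preserving homeomorphism fixing $\infty$. The closures $F_j$ of the components of $\sphere\setminus\surface$ are the \emph{solid parts}. They are the nodes of a based tree whose edges are the components $\Sigma_i$ of $\surface$, each cooriented towards $\infty$. The \emph{fundamental tree} consists of the homomorphisms
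\[
\pi_1(F_j)\leftarrow\pi_1(\Sigma_i)\rightarrow\pi_1(F_k),\qquad \Sigma_i=F_j\cap F_k,
\]
up to conjugation, and of the intersection forms on the groups $H_1(\Sigma_i)$. By \cite[Theorem 1.1]{BPW2} it determines $\SSS$.

Replacing each group $\pi_1(Z)$ by its profinite completion $\hp(Z)$ gives the \emph{profinite tree} of $\SSS$. An equivalence of profinite trees is an isomorphism of the based trees together with isomorphisms of the corresponding groups. These must commute with the arrows up to conjugation and preserve the intersection forms on $H_1(\Sigma_i;\Zh)$. An isomorphism $\widehat G\to\widehat G'$ is \emph{discrete} if it is the completion of an isomorphism $G\to G'$ followed by an inner automorphism of $\widehat G'$.

\begin{theorem}\label{thm:complete}
Two pairs are equivalent if and only if there is an equivalence of their profinite trees which is discrete on $\hp(\Sigma_i)$ for every component $\Sigma_i$ of genus at least two.
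\end{theorem}

This contains \cite[Theorem 1.1]{BPW2}, where the isomorphisms are also required to be discrete on all solid parts and all tori. It is natural to ask whether the remaining hypothesis can be removed. The answer requires two definitions.

\begin{definition}[\textbf{Coloring numbers}]
Choose a base point on each $\Sigma_i$, and let $\Pi(F_j)$ be the fundamental groupoid of $F_j$ on the base points it contains. A \emph{target} consists of finite groups $G_i$ and $A_j$, homomorphisms $G_i\to A_j$ for $\Sigma_i\subset F_j$, and classes $\omega_i\in H_2(G_i;\Z)$. A \emph{coloring} is a compatible family of homomorphisms $\pi_1(\Sigma_i)\to G_i$ and $\Pi(F_j)\to A_j$ sending each $[\Sigma_i]$ to $\omega_i$. The \emph{coloring number} of the target is the number of colorings.
\end{definition}

\begin{definition}[\textbf{Stable equivalence}]\label{def:stable}
Let $\alpha$ be a finite family of disjoint arcs transverse to $\surface$, with ends off $\surface$. A thin cylinder $D^2\times I$ running next to an arc meets $\surface$ in parallel disks. Replace these by parallel copies of a disk with $n$ trivial handles. Doing so for every arc gives a surface $\surface(\alpha,n)$. Two pairs are \emph{stably equivalent} if, for some $\alpha$, $\alpha'$ and $n$, an equivalence carries $\surface(\alpha,n)$ to $\surface'(\alpha',n)$ and $\alpha$ to $\alpha'$.
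\end{definition}

For an arc meeting $\surface$ once, this is the stabilization of Heegaard theory. Since the arcs are matched, corresponding components of stably equivalent surfaces have the same genus, and $n$ can be replaced by any larger integer. Our main result is the following.

\begin{theorem}\label{thm:main}
For two pairs $\SSS,\SSS'$, the following are equivalent.
\begin{enumerate}
\item Under some identification of their based trees, $\SSS$ and $\SSS'$ have the same coloring numbers.
\item The profinite trees of $\SSS$ and $\SSS'$ are equivalent.
\item $\SSS$ and $\SSS'$ are stably equivalent.
\end{enumerate}
\end{theorem}

For many surfaces no stabilization is needed.

\begin{corollary}\label{cor:rigid}
Suppose that every component of $\surface$ of genus at least two lies on a solid part which is irreducible, $\partial$-irreducible and anannular. Then the coloring numbers determine $\SSS$ among all pairs.
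\end{corollary}

This covers all unions of spheres and tori, hence all links, and all handlebody links with such an exterior. In general, however, the hypothesis of Theorem \ref{thm:complete} cannot be dropped, even for connected surfaces.

\begin{theorem}\label{thm:example}
There are two handlebody knots of genus three, not related by any homeomorphism of $\sphere$, whose boundaries have equivalent profinite trees.
\end{theorem}

In particular, the $G$-images of \cite[Section 6]{BPW2}, taken over all finite groups $G$, do not form a complete invariant. We do not know whether there is a connected example of genus two.

The main difficulty is the implication $(2)\Rightarrow(3)$. We cut the solid parts along spheres, disks, annuli and tori, and show that a profinite equivalence can be cut with them. Xu's theorem makes it discrete on the hyperbolic pieces. Among the surfaces on which it is not discrete, the most complicated ones turn out to be fibers or Heegaard surfaces of submanifolds. We erase them, argue by induction, and put them back. Theorem \ref{thm:complete}, Corollary \ref{cor:rigid} and this implication depend on the preprint \cite{Xu26}. The other implications and Theorem \ref{thm:example} do not.

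Section \ref{sec:preli} collects the results that we quote, and Section \ref{sec:color} proves $(3)\Rightarrow(1)\Leftrightarrow(2)$. Section \ref{sec:foam} develops the decomposition. Theorem \ref{thm:complete} is proved in Section \ref{sec:rigid}, and Theorem \ref{thm:main} in Section \ref{sec:proof}. Section \ref{sec:examples} contains the examples.

\section{Preliminaries}\label{sec:preli}

For a connected space $Z$ with finitely many base points, $\hP(Z)$ denotes the profinite completion of the groupoid $\Pi(Z)$. Its elements are called \emph{profinite paths}. It represents the homomorphisms from $\Pi(Z)$ to finite groups, so it satisfies van Kampen's theorem.

An equivalence of profinite trees amounts to isomorphisms of the $\hp(\Sigma_i)$ and the $\hP(F_j)$ which commute strictly with the inclusions and preserve the classes $[\Sigma_i]$. Indeed, the conjugating elements specify the images of paths between base points.

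A \emph{compression body} $W$ is obtained from $P\times I$, where $P$ is a compact connected surface, by attaching $2$-handles to $P\times 1$ and capping off spheres with balls. We write $\partial_+W=P\times0$, and $\partial_-W$ for the closure of the rest of the boundary.

Suppose that a manifold $Z$ is cut into pieces along a two-sided $\pi_1$-injective hypersurface. The \emph{tree} of this decomposition is its standard profinite tree \cite{Rib}. A vertex is a profinite path from a fixed base point to a piece, modulo profinite paths in that piece. Edges are defined in the same way from the components of the hypersurface. Thus a point of a piece has a distinguished vertex in the tree based at that point. A profinite path lies in a piece exactly when it carries the distinguished vertex of one end to that of the other.

For the spaces $\mathcal V$ and $\mathcal E$ of vertices and edges there is an exact sequence
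\begin{equation}\label{eq:tree}
0\to\F[[\mathcal E]]\to\F[[\mathcal V]]\to\F\to0 .
\end{equation}
A subgroup fixing two vertices fixes the geodesic between them. A subgroup fixing a vertex fixes one in every invariant subtree.

We use the following results.

\begin{itemize}
\item[(F1)] Every isomorphism between the completed groups of two orientable hyperbolic $3$-manifolds of finite volume is discrete \cite{Xu26}; see also \cite{Hou}.

\item[(F2)] Let $M,M'$ be compact, orientable, irreducible $3$-manifolds with empty or incompressible toral boundary, and not Sol manifolds. The completed groups of the JSJ pieces and tori embed in $\hp(M)$, and the group of a boundary torus fixes exactly one vertex of the JSJ tree. Every isomorphism $\hp(M)\to\hp(M')$ induces an equivariant isomorphism of the JSJ trees, which matches hyperbolic vertices with hyperbolic ones \cite{WZ19,Wil18,Xu25}.

\item[(F3)] The groups of compact surfaces and $3$-manifolds are residually finite and good in the sense of Serre \cite{AFW}. In a compact orientable $3$-manifold, every finitely generated subgroup carried by a boundary component is separable, so its completion embeds. This is a special case of \cite{Sun}, as such a subgroup lies in one piece of the torus decomposition.

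\item[(F4)] Let $G$ be the group of a compact orientable surface with $\chi<0$, or of an orientable hyperbolic $3$-manifold of finite volume. Finitely generated subgroups, conjugacy classes, and products of two cyclic subgroups are closed in the profinite topology of $G$. The centralizer in $\widehat G$ of an element of $G$ is the closure of its centralizer in $G$. In dimension three, each geometrically finite subgroup is a retract of a subgroup of finite index, and the closures of the cusp subgroups form a malnormal family in $\widehat G$. See \cite{AFW,HWZ,Min,Nib,WZ17}; in dimension three these results rest on the work of Agol and Wise.
\end{itemize}

\begin{lemma}\label{lem:conj}
Let $G$ be as in \textup{(F4)} and let $H\le G$ be non-abelian. Then $H$ has trivial centralizer in $\widehat G$. If $u\in\widehat G$ and $uHu^{-1}\subset G$, then $u\in G$.
\end{lemma}

\begin{proof}
Choose $a,b\in H$ which generate a free group of rank two and have cyclic centralizers $A,B$. By subgroup separability $\overline{\langle a\rangle}\cap\overline{\langle b\rangle}=1$. Since $\overline A\cong\Zh$ is torsion-free, $\overline A\cap\overline B=1$, which proves the first assertion.

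By (F4), $u\in v\overline A\cap w\overline B$ for some $v,w\in G$. Then $v^{-1}w\in\overline{AB}\cap G=AB$, so we may take $v=w$. Hence $u=v$.
\end{proof}

The next lemma plays the part of the generalized Kneser conjecture of \cite{BPW2}. It is a variant of the fixed point theorems in \cite{WZ19,Wil19}.

\begin{lemma}\label{lem:fix}
Let $(M,R)$ be one of the following:
\begin{itemize}
\item a compact orientable surface other than a disk or a sphere, with $R=\partial M$;
\item a compact irreducible $3$-manifold $M\subsetneq\sphere$ other than a ball, with $R$ the complement in $\partial M$ of disjoint annuli whose cores are non-trivial in $\pi_1(M)$.
\end{itemize}
Let $Z$ be a $3$-manifold cut into pieces along disks or spheres. Let $\Phi:\hP(M)\to\hP(Z)$ be injective and send the groupoid of each component of $R$ into that of a piece. Then $\Phi(\hp(M))$ fixes exactly one vertex of the tree of $Z$.

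If moreover the base points lie in components of $R$ whose groups have non-trivial image in $\pi_1(M)$, then $\Phi$ sends $\hP(M)$ into the groupoid of a single piece.
\end{lemma}

\begin{proof}
The group $G=\hp(M)$ acts freely on the edges, so $A=\F[[\mathcal E]]$ is a free profinite $\F[[G]]$-module. In particular $A^H=0$ whenever $H\le G$ has an infinite Sylow $2$-subgroup.

Let $d=\dim M$. By duality, $H^1(M,R;A)=H_{d-1}(M,\overline{\partial M\setminus R};A)$. This group vanishes: $H_{d-1}(M;A)=0$ by asphericity and goodness, and an annulus with core $c$ has $H_1=A^{\overline{\langle c\rangle}}=0$. So $H^1(M;A)\to H^1(R;A)$ is injective.

The image of $1\in\F$ under the connecting map of \eqref{eq:tree} vanishes on $R$, because the group of each component of $R$ fixes a vertex. It is therefore zero, and there is a $G$-invariant $z\in\F[[\mathcal V]]$ of augmentation $1$. A Sylow $2$-subgroup $S\le G$ then has a fixed point in every finite quotient $G$-set of $\mathcal V$, so it fixes a vertex $w$. Since $H_1(M)$ is infinite, so is $S$, and $z-w\in A^S=0$. Hence $G$ fixes $w$.

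The remaining assertions hold because a non-trivial subgroup fixes at most one vertex.
\end{proof}

\section{Colorings and stabilization}\label{sec:color}

Coloring numbers are closely related to the Dijkgraaf--Witten invariants with surface defects of \cite{FM}. The first lemma is the argument of \cite{DFPR}, applied to diagrams.

\begin{lemma}\label{lem:count}
Conditions \textup{(1)} and \textup{(2)} of Theorem \ref{thm:main} are equivalent.
\end{lemma}

\begin{proof}
Clearly (2) implies (1). Assume (1). Replace each $A_j$ by the connected groupoid with vertex group $A_j$ on the base points of $F_j$. A coloring becomes a morphism of diagrams of connected groupoids which is the identity on objects. Every finite diagram of this shape arises in this way.

Sort the morphisms by their images and use induction on the size of the target. It follows that $\SSS$ and $\SSS'$ have equally many surjections, with prescribed classes $\omega_i$, onto each finite diagram.

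Let $\mathcal Q_r$ be the quotient of the diagram of $\SSS$ by the common kernel of all morphisms to diagrams of size at most $r$. The diagrams $\mathcal Q_r$ and $\mathcal Q'_r$ are finite, and each maps onto the other, matching the fundamental classes. So the isomorphisms $\mathcal Q_r\to\mathcal Q'_r$ matching these classes form an inverse system of non-empty finite sets. An element of its limit is the required equivalence.
\end{proof}

Next we show that stabilization acts on the coloring numbers through an invertible operator. The same principle is used in dimension four by Reutter \cite{Reu}.

\begin{proposition}\label{prop:stable}
Stably equivalent pairs have the same coloring numbers.
\end{proposition}

\begin{proof}
Fix a target, and let $c(n)$ be the coloring number of $\surface(\alpha,n)$. We claim that, for all $n\ge0$, $c(n)$ is given by a fixed finite linear combination of $n$-th powers of positive real numbers. Two such sequences which agree for large $n$ also agree at $n=0$, so the claim suffices.

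We treat one arc; for several arcs one takes the product of the groups below. Let its cylinder meet $\Sigma_{i_1},\dots,\Sigma_{i_k}$ in this order. Add a base point on the boundary of each of the $k$ disks. This multiplies $c(n)$ by a positive constant.

Fix a coloring outside the cylinder, and let $u_r$ be the color of the straight path from the $r$-th new base point to the next. Let $\Gamma\le\prod_rG_{i_r}$ consist of the tuples $(g_r)$ such that $g_ru_r=u_rg_{r+1}$ in the group of the intermediate solid part. Let $N_0,N_1$ be the kernels of the maps from $\Gamma$ to the groups of the solid parts at the two ends.

The cylinder is now divided into $k-1$ products and two handlebodies. So the extensions of the coloring over the cylinder are the families $a_1,\dots,a_n\in N_0$ and $b_1,\dots,b_n\in N_1$ for which $\prod_s[a_s,b_s]$ has a prescribed value.

To record the classes $\omega_i$, take a Schur cover of each $G_i$. This is a central extension by $H_2(G_i;\Z)$ in which the lifted surface relator evaluates to the image of the fundamental class. Let $\widetilde\Gamma,\widetilde N_0,\widetilde N_1$ be the preimages of $\Gamma,N_0,N_1$ in the product of the covers. Whether an extension is a coloring depends only on the element $\prod_s[\tilde a_s,\tilde b_s]$ of $\widetilde\Gamma$. Hence the number of extensions which are colorings is a fixed linear function of $\theta^n$, where
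\[
\theta=\frac{|\Gamma|^2}{|\widetilde\Gamma|^2}\sum_{a\in\widetilde N_0,\ b\in\widetilde N_1}[a,b]\ \in\ \mathbb C[\widetilde\Gamma].
\]

The two subgroups are normal, so $\theta$ is central. Let $\varrho$ be an irreducible unitary representation of $\widetilde\Gamma$. Let $p$ be the orthogonal projection of the endomorphisms of its space onto those commuting with $\widetilde N_0$. Then
\[
\sum_{a,b}\operatorname{tr}\varrho([a,b])=|\widetilde N_0|\sum_b\|p(\varrho(b))\|^2>0,
\]
because the term $b=1$ is positive. So $\theta$ acts by a positive scalar in every irreducible representation. Summing over the colorings outside the cylinder proves the claim.
\end{proof}

\section{Decomposition of foams}\label{sec:foam}

\subsection{Foams}
Cutting along annuli leads out of the class of closed surfaces, so we enlarge it.

\begin{definition}[\textbf{Foam}]
A \emph{foam} $X\subset\sphere$ is a finite union of compact, connected, orientable embedded surfaces, its \emph{faces}, any two of which meet only in common boundary components. The boundary components are the \emph{circles}; they form a link $L$. The components of $\sphere$ cut along $X$ are the \emph{chambers}. A face is \emph{big} if $\chi<0$. We require the two sides of a big face to belong to different chambers.
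\end{definition}

Circles, faces and chambers are called \emph{strata}. The boundary of a chamber consists of copies of faces, meeting along copies of circles. We put a base point on each circle and on each closed face, and base each stratum at all the copies of these points which it contains.

\begin{definition}[\textbf{Profinite isomorphism}]
A \emph{profinite isomorphism} $\Phi:X\to X'$ consists of an incidence-preserving bijection $Z\mapsto Z'$ of the strata and their copies, and of isomorphisms $\hP(Z)\to\hP(Z')$ commuting with all inclusions. When corresponding faces are oriented by corresponding sides, $\Phi$ must preserve the fundamental class of each closed face and the positive generator of each boundary circle.
\end{definition}

Corresponding faces are homeomorphic. A closed surface is a foam without circles, and an equivalence of profinite trees gives a profinite isomorphism.

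We may split a collar off a face and declare it a new annular face; $\Phi$ extends in the evident way. We do this to all big faces at the start and after each operation. Thus a boundary circle of a big face lies on just one other face, an annulus. These collars are ignored when we call a face the positive boundary of a compression body or a horizontal boundary component of an $I$-bundle.

The induction in Section \ref{sec:proof} needs some homological control. Choose a \emph{marker} in the interior of each face, at or next to a base point. Let $V$ be the set of markers, and choose $V'$ correspondingly. The space $\sphere\setminus L$ is assembled from the chambers by gluing them along open faces. So $\Phi$ induces an isomorphism
\[
\Phi_*:H_1(\sphere\setminus L,V;\Zh)\to H_1(\sphere\setminus L',V';\Zh),
\]
which takes meridians to meridians.

\begin{definition}[\textbf{Following an isomorphism}]
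Stable equivalence of foams is defined as in Definition \ref{def:stable}, without the point $\infty$, using arcs which miss $L$ and meet only big faces. An \emph{equivalence} is one with no arcs. A stable equivalence $h$ \emph{follows $\Phi$ modulo $m$} if it induces the same bijections of strata and markers as $\Phi$, and the same map on $H_1(\sphere\setminus L,V;\Z/m)$.
\end{definition}

\begin{remark}\label{rmk:marker}
Suppose that $h_*=\Phi_*$ is known only relative to some of the markers, including $v$. Let $U$ be a face $P$, or a connected union of chambers glued along faces and containing $P$. Assume that $v\in U$ and that $H_1(P)\to H_1(U)$ is onto. Then the two images of a path in $U$ from $v$ to the marker of $P$ differ by a class from $H_1(P')$. We remove the difference by dragging the marker around a loop in $P'$.

In particular, suppose that $\Phi$ is extended to a \emph{refinement}, obtained by adding faces and cutting big faces along curves. A stable equivalence following the extension then yields one following $\Phi$, by forgetting the new strata. The same holds for equivalences.
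\end{remark}

\subsection{Spheres}
The following is a profinite form of the graft decomposition of \cite{BPW2}. Note that every prime summand of a chamber $C\ne\sphere$ is irreducible and has non-empty boundary.

\begin{lemma}\label{lem:split}
Let a chamber $C$ have prime summands $C_1,\dots,C_r$, and let $X=X_1\sqcup\dots\sqcup X_r$ be the corresponding decomposition into foams lying in disjoint balls. Then $X'$ decomposes in the same way, and $\Phi$ restricts to profinite isomorphisms $\Phi_i:X_i\to X_i'$. If each $\Phi_i$ is followed modulo $m$ by a stable equivalence, or by an equivalence, then so is $\Phi$.
\end{lemma}

\begin{proof}
Summands which are balls correspond to spherical boundary components, and these are matched by $\Phi$. In any other summand, each boundary component has positive genus, and so has non-trivial image in $H_1$. By Lemma \ref{lem:fix} with $R=\partial C_i$, $\Phi$ sends $\hP(C_i)$ into the groupoid of a summand of $C'$. Applying this to $\Phi^{-1}$ as well gives the first assertion.

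The given stable equivalences combine into a stable equivalence $h$ of $X$. Choose a marker on each $\partial C_i$. On paths in $C$ between these markers, $\Phi_*-h_*$ has the form $d_j-d_i$, with
\[
d_i\in H_1(C';\Z/m)=\textstyle\bigoplus_jH_1(C_j';\Z/m).
\]
Adding the same class to all the $d_i$, we make the $i$-th component of each $d_i$ zero. For $j\ne i$, we remove the $j$-th component of $d_i$ by sliding the $i$-th ball around a loop in $C_j'$.
\end{proof}

\subsection{Disks, annuli and tori}

\begin{proposition}\label{prop:refine}
Let $C$ be an irreducible chamber of a non-empty foam. One can add faces inside $C$ and $C'$, cut big faces along essential curves, and extend $\Phi$, so that $C$ is divided into irreducible chambers of the following types, each having the same type as its partner:
\begin{itemize}
\item[(B)] a ball;
\item[(W)] a non-trivial compression body whose positive boundary is a big face of $C$;
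\item[(I)] an $I$-bundle whose horizontal boundary consists of its big faces;
\item[(H)] a chamber whose double along its big faces (the chamber itself, if it has none) is hyperbolic of finite volume;
\item[(S)] a Seifert manifold whose faces are annuli or tori.
\end{itemize}
Every new big face is part of an old big face or of the negative boundary of a chamber of type \textup{(W)}.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:split}, $C'$ is irreducible. We may assume that $\partial C$ is not a single spherical face.

\textbf{Step 1: disks.}
By (F3), a face is incompressible exactly when its completed group embeds, so $\Phi$ matches the compressible faces of $C$ and $C'$. For each compressible face $P$ in turn, split off its characteristic compression body $W$ \cite{Bon}, pinched along $\partial P$. Add the components of $\partial_-W$ as faces. If $P$ is an annulus or a torus, then $W$ is a ball or a solid torus. What remains of $C$ is the \emph{core}. Its components are irreducible and have incompressible faces. Do the same in $C'$.

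By (F3), the groupoid $\hP(W)$ on the base points of $P$ is the image of $\hP(P)$ in $\hP(C)$. So $\Phi$ restricts to it. The disks in $\partial_-W$ correspond to the circles of $P$ which are trivial in $\pi_1(C)$, and these are matched by $\Phi$.

For any other component $Q$ of $\partial_-W$, apply Lemma \ref{lem:fix} with $M=Q$ and $Z=W'$, and then to $\Phi^{-1}$. This matches the components of $\partial_-W$ and $\partial_-W'$. If $\partial Q\ne\emptyset$, it gives $\Phi(\hP(Q))=\hP(Q')$. If $Q$ is closed, it gives a conjugacy between $\Phi(\hp(Q))$ and $\hp(Q')$. We use the conjugating path as the image of a path to the new base point on $Q$, both in $W$ and in $C$.

A core component with a disk face is a ball bounded by two disks. These components correspond to the copies of circles which are trivial in $\pi_1(C)$. For every other core component $D$, Lemma \ref{lem:fix} applies with $Z=C'$ and with $R$ the complement of annuli around the circles. Applied in both directions, it gives $\Phi(\hP(D))=\hP(D')$ for a core component $D'$.

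\textbf{Step 2: the tree of a core component.}
We use doubling, as in \cite{WZ19,Wil18}. If $D$ is a solid torus, so is $D'$, and both have type (S). Otherwise let $R$ be the union of the big faces of $D$. Let $\DD$ be the double of $D$ along $R$, with reflection $\iota$; if $R=\emptyset$, put $\DD=D$ and omit the reflection. Then (F2) applies to $\DD$ and $\DD'$.

The JSJ tori of $\DD$ can be chosen $\iota$-invariant \cite{MS}. They meet $D$ in a family $\mathcal A$ of tori and of annuli with boundary in $R$. No spanning arc of such an annulus is homotopic into $R$ relative to its ends, since its double is essential in a JSJ torus.

Each piece $E$ of $D$ cut along $\mathcal A$ is a JSJ piece $J$, or half of one. If $J$ is hyperbolic, then $J\cap R$ is totally geodesic and $E$ has type (H). If $J$ is Seifert, then $E$ has type (I) when $J\cap R$ has a component with $\chi<0$, and type (S) otherwise. As $E$ is a retract of $J$, the group $\hp(E)$ embeds in $\hp(D)$.

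The double of $\Phi$ induces an isomorphism of the JSJ trees. This isomorphism is unique, because in a non-trivial JSJ tree the vertex groups are non-abelian and the edge groups are abelian. It therefore commutes with the reflections. The tree $\TT_D$ of $(D,\mathcal A)$ is the quotient of the JSJ tree by the kernel of the folding map $\hp(\DD)\rtimes\langle\iota\rangle\to\hp(D)$. So we obtain a $\Phi$-equivariant isomorphism
\[
\varphi:\TT_D\to\TT_{D'}.
\]

A base point on a circle or on a toral face lies on $\partial\DD$. By (F2), $\varphi$ respects its distinguished vertex. The same holds for the base point of a closed big face disjoint from $\mathcal A$, since the group of this face is non-abelian. We discard the base point of a closed face which meets $\mathcal A$.

\textbf{Step 3: the trees of the faces.}
Let $\TT_P$ be the tree of a big face $P$ of $D$ cut along $\partial\mathcal A$. We claim that $\TT_P\to\TT_D$ is injective. Suppose that two edges have the same image. If they belong to the same curve, they are equal because $\hp(P)$ embeds. If they belong to the two boundary curves of an annulus, then a spanning arc lies in $\hP(P)$. By (F3) it lies in $\Pi(P)$, which we have excluded. So the map is injective on edges, and hence on vertices by \eqref{eq:tree}.

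Next, $\varphi(\TT_P)=\TT_{P'}$. Indeed, let $v\in\TT_P$ have non-abelian stabilizer $H\le\hp(P)$. Then $\Phi(H)$ fixes $\varphi(v)$ and no other vertex. It also fixes a vertex of the invariant subtree $\TT_{P'}$, so $\varphi(v)\in\TT_{P'}$. The vertices of the pieces containing boundary circles of $P$ go into $\TT_{P'}$ by Step 2. Every edge of $\TT_P$ lies on a geodesic between vertices of these two kinds. This gives one inclusion, and the other follows by symmetry.

Thus $\varphi$ matches the new circles, faces and chambers, together with their incidences. For a new base point on a curve in $P$, choose a path $\gamma$ in $P$ leading to it. This path represents an edge $e$ of $\TT_P$. Define $\Phi(\gamma)$ to be a profinite path in $P'$ representing $\varphi(e)$. This extends $\Phi$ to the new base point, in $P$ and in both adjacent chambers. Treat the tori of $\mathcal A$ in the same way, using $\TT_D$.

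Now all distinguished edges and vertices are respected. So $\Phi$ restricts to the groupoid of every new stratum. The types agree by (F2), and because corresponding faces are homeomorphic.

\textbf{Step 4: orientations.}
By goodness, $\Phi$ multiplies the fundamental class in $H_2(P,\partial P;\Zh)$ of each non-spherical face $P$ by a unit, its degree. This unit is also the exponent with which $\Phi$ acts on each boundary circle of $P$. So faces sharing a circle have the same degree. The pieces of a face have the degree of that face.

In an irreducible chamber other than a ball, the only relation in $H_2$ among the boundary components is that their sum vanishes. So all faces of such a chamber have the same degree. Since $C$ is connected, every new face has degree $1$.
\end{proof}

\section{A profinite version of Waldhausen's theorem}\label{sec:rigid}

A \emph{cusp} of a chamber is a boundary torus containing no big face. It is either a single face or a union of annular faces.

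\begin{definition}[\textbf{Rigid stratum}]
A face or chamber $Z$ is \emph{rigid} if there is an orientation-preserving homeomorphism $k:Z\to Z'$, inducing the given bijections of strata and base points, such that
\begin{equation}\label{eq:rigid}
\Phi(\gamma)=g_x\,k(\gamma)\,g_y^{-1}\qquad\text{for every path $\gamma$ from $x$ to $y$.}
\end{equation}
Here $g_x$ lies in the completed group of the circle or closed face containing $x'$. For a chamber, \eqref{eq:rigid} must also hold in each of its faces. There is one exception: on a cusp of a chamber we only ask that $g_x$ lie in the completed group of the cusp and that \eqref{eq:rigid} hold in the cusp.
\end{definition}

Spheres, disks and annuli are always rigid. So are the big faces of a rigid chamber.

\begin{lemma}\label{lem:rigid}
\textup{(a)} A big face is rigid if and only if $\Phi$ is discrete on its group.

\textup{(b)} If a rigid big face is cut in Proposition \ref{prop:refine}, then its pieces are rigid, and a rigid chamber on its other side remains rigid.

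\textup{(c)} A chamber of type \textup{(H)} is rigid. So is a chamber of type \textup{(W)} with rigid positive boundary, and a chamber of type \textup{(I)} with a rigid big face.
\end{lemma}

\begin{proof}
(a) Suppose that $\Phi$ is discrete. By conjugacy separability, the underlying isomorphism sends each oriented boundary loop to a conjugate of the corresponding loop. So it is induced by a homeomorphism $k$, by the Dehn--Nielsen--Baer theorem. Then \eqref{eq:rigid} holds for some elements $g_x$. If $x$ lies on a circle, then $g_x$ centralizes that circle, and lies in its completed group by (F4). The converse is clear.

(b) For each new oriented circle $c$, the curves $k(c)$ and $c'$ are conjugate in the completion, hence freely homotopic. Both $k$ and $\Phi$ preserve the order and the transverse direction in each family of parallel circles. So $k$ can be isotoped to match the new circles. The new elements $g_x$ centralize their circles, and we conclude as in (a).

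(c) \emph{Type} (W). By (b), we may consider $W$ as it is constructed in Step 1 of Proposition \ref{prop:refine}. By residual finiteness, the homeomorphism $k$ of $\partial_+W$ matches the kernels of the maps to $\pi_1(W)$ and $\pi_1(W')$. By Dehn's lemma it extends to a homeomorphism $W\to W'$. Formula \eqref{eq:rigid} descends to $W$, and restricts to the components of $\partial_-W$ with boundary.

Let $Q$ be a closed component of $\partial_-W$, with base point $x$. The formula extends to $x$ with a profinite path $g_x$ conjugating $\hp(k(Q))$ to $\hp(Q')$. A non-trivial subgroup fixes at most one vertex of the tree of $W'$. So $k(Q)=Q'$ and $g_x$ lies in $Q'$.

\emph{Type} (I). Let $P$ be a rigid big face of the bundle $E$, with data $k$ and $g_x$. If $E$ is a product, then $k$ extends over $E$.

If $E$ is twisted and $y\in\pi_1(E,x)$, write $g_x^{-1}\Phi(y)g_x=uy'$ with $u\in\hp(P')$ and $y'\in\pi_1(E')$. This element normalizes $\pi_1(P')$, so $u\in\pi_1(P')$ by Lemma \ref{lem:conj}. Thus $k_*$ extends to an isomorphism between the groups of the base surfaces which preserves the boundary loops. It is induced by a bundle homeomorphism extending $k$.

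In both cases \eqref{eq:rigid} holds in $E$. Suppose that $\gamma$ crosses an annular face and that $g_x$ lies in the group of its circle. Then so does $g_y=\Phi(\gamma)^{-1}g_xk(\gamma)$. This treats the base points on the vertical boundary. A second closed face needs no argument, as it carries the whole group.

\emph{Type} (H). Let $J$ be the hyperbolic double of the chamber $E$. By (F1) and Mostow--Prasad rigidity, \eqref{eq:rigid} holds in $J$ for an isometry $k:J\to J'$ and profinite paths $g_x$ from $x'$ to $k(x)$. If $x$ lies on a cusp $T$ of $E$, malnormality shows that $k(T)=T'$ and that $g_x$ lies in $T'$.

Let $P$ be a big face. On $\pi_1(P)$ we have $\Phi=g\phi(\cdot)g^{-1}$ for a homomorphism $\phi:\pi_1(P)\to\pi_1(J')$. By (F4) there is a retraction $r:G_0\to\pi_1(P')$ from a subgroup of finite index. Changing $\phi$ by an inner automorphism of $\pi_1(J')$, we may assume $g\in\widehat G_0$. Then $\phi$ takes values in $G_0$, and applying $r$ gives
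\[
\Phi=r(g)\,r\phi(\cdot)\,r(g)^{-1}\qquad\text{on }\pi_1(P).
\]
The map $r\phi$ induces an isomorphism of completions, so it is an isomorphism by subgroup separability. By (a), $P$ is rigid, say with data $k_P$ and $g_x^P$.

By Lemma \ref{lem:conj}, $(g_x^P)^{-1}g_x$ is an ordinary path. So $k|_P$ is homotopic to $k_P$. Since $k(P)$ and $P'$ are totally geodesic, they coincide, and this path lies in $P'$. After an isotopy we have $k|_P=k_P$ and $g_x=g_x^P$ for all big faces $P$.

Hence $k$ maps $E$ onto $E'$ or onto its mirror image. Composing with the folding map gives a homeomorphism $E\to E'$ satisfying \eqref{eq:rigid}. We isotope it to match the annular faces, and treat the base points on annuli outside the cusps as in type (I).
\end{proof}

\begin{theorem}\label{thm:rigid}
If all big faces of $X$ are rigid, then for every $m\ge1$ there is an equivalence $X\to X'$ following $\Phi$ modulo $m$.
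\end{theorem}

\begin{proof}
By Lemma \ref{lem:split} we may assume that all chambers are irreducible. Apply Proposition \ref{prop:refine} to each of them in turn. By Lemma \ref{lem:rigid}, all big faces remain rigid, and each chamber is now a ball, rigid, or of type (S). By Remark \ref{rmk:marker}, it suffices to treat this refinement.

We first define a homeomorphism $f:X\to X'$, and then extend it over the chambers. Call an extension $h$ over a chamber $C$ \emph{close} if the loop $\Phi(\gamma)h(\gamma)^{-1}$ vanishes in $H_1(\sphere\setminus L';\Z/m)$ for every $\gamma\in\Pi(C)$. Close extensions over all the chambers combine into the required equivalence.

\textbf{Step 1: faces other than tori.}
On a closed big face we put $f=k$. Conjugating $\Phi$ at the base point $x$, in the face and in both adjacent chambers, we may assume that $g_x=1$ for this face. The resulting change in $\Phi_*$ is undone by dragging the marker. On a sphere we take any homeomorphism respecting the sides.

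Fix data as in \eqref{eq:rigid} for all rigid faces and chambers, with the homeomorphisms agreeing on the circles. The elements $g_x$ that are required to lie in circles have the form $c^{t}$, with $t\in\Zh$. For each such exponent choose an integer $t_0\equiv t\pmod m$. Let $\Lambda\subset\Zh$ be the subgroup generated by $1$ and the numbers $(t-t_0)/m$. As $\Zh/\Z$ is torsion-free, there is an additive retraction
\[
\rho:\Lambda\to\Z .
\]
It satisfies $\rho(t)\equiv t\pmod m$ for each of our exponents.

On a face with boundary, let $f$ be the homeomorphism whose action on paths is given by \eqref{eq:rigid} with each $t$ replaced by $\rho(t)$. It is $k$ followed by Dehn twists along the boundary.

The data of an adjacent rigid chamber give the same $f$, up to isotopy relative to the boundary, when the face is not in a cusp. Indeed, for a big face the two exponents at each base point differ by an integer, by Lemma \ref{lem:conj}. For an annulus, the two values of the difference $t_x-t_y$ between its ends differ by an integer. In both cases $\rho$ preserves this integer.

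\textbf{Step 2: cusps.}
Let $\epsilon:\Zh^\times\to\{\pm1\}$ be reduction modulo $4$. Comparing $p$-adic valuations, as in \cite{BS}, shows that for $a,a'\in\Z$ and $u\in\Zh^\times$,
\begin{equation}\label{eq:unit}
a'=ua\quad\Longrightarrow\quad a'=\epsilon(u)a,\ \text{ and }u=\pm1\text{ unless }a=0 .
\end{equation}

A cusp $T$ of a chamber $C$, pushed slightly into $C$, separates $\sphere$. So $H_1(T)$ has a positive basis $\mu,\ell$, where $\ell$ bounds on the side containing the rest of $C$ and $\mu$ bounds on the other side. Up to homotopy both sides are unions of strata. Hence in these bases $\Phi$ has matrix $\operatorname{diag}(\lambda,\lambda^{-1})$ for some $\lambda\in\Zh^\times$.

If $T$ is a face, let $f|_T$ have matrix $\epsilon(\lambda)I$. This does not depend on the side from which $T$ is viewed. If $T$ contains a circle $c$, then $\Phi(c)=c'$ and \eqref{eq:unit} give $\lambda=\pm1$. The matrix of the map $f$ of Step 1 is obtained from that of $\Phi$ by applying $\rho$, so the two agree. Thus $f$ has matrix $\epsilon(\lambda)I$ on every cusp.

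\textbf{Step 3: balls and rigid chambers.}
Over a ball, $f$ extends and every extension is close. For a rigid chamber, isotope $k$ by spinning each circle outside the cusps $\rho(t)$ times. By Step 1 we can then assume that $k=f$ on the adjacent faces, and the new elements $g_x$ are $m$-th powers.

On a closed big face, $g_x$ is an ordinary loop by Lemma \ref{lem:conj}. An isotopy gives $k=f$ and $g_x=1$ there.

On a cusp, $k$ and $\Phi$ have the same matrix, so $\lambda=\pm1$ and an isotopy gives $k=f$. The elements $g_x$ on this cusp are congruent to each other modulo $m$. A twist along a parallel torus makes them divisible by $m$. The resulting extension is close.

\textbf{Step 4: extension over Seifert chambers.}
Related realization results are in \cite{Xu25}. Let $C$ have type (S) and cusps $T_1,\dots,T_n$. The classes $\mu_i$ form a basis of $H_1(C)$; write $\ell_i=\sum_jl_{ij}\mu_j$. Then $l'_{ij}=\lambda_i\lambda_jl_{ij}$. By \eqref{eq:unit}, $f$ induces an isomorphism $H_1(C)\to H_1(C')$. If $C$ is a solid torus or a thickened torus, then so is $C'$, and $f$ extends.

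Otherwise, since $C$ embeds in $\sphere$, its base orbifold is planar. The group $B$ of this orbifold is a non-trivial free product of cyclic groups. So $\widehat B$ has trivial center, and the center of $\hp(C)$ is generated by the fiber $z$. Thus $\Phi(z)=(z')^{\nu}$ for a unit $\nu$. Applying \eqref{eq:unit} to the coordinates of $z$ gives $f(z)=\epsilon(\nu)z'$ on every cusp. We orient $z'$ so that $\epsilon(\nu)=1$.

The multiplicities $p_j$ of the singular fibers are the orders of the maximal finite subgroups of $\widehat B$, so they are the same for $C'$. They are pairwise coprime, because $H_1(\partial C)\to H_1(C)$ is onto.

Choose sections $s_i\subset T_i$ of the fibration, and use the sections $f(s_i)$ for $C'$. Let $q_j/p_j$ be the resulting Seifert invariants, including an integer term. In $H_1(C;\mathbb Q)$ we have $z\ne0$ and
\[
\textstyle\sum_is_i=ez,\qquad e=\sum_jq_j/p_j .
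\]
Hence $e=e'$. By coprimality, $e$ determines each $q_j$ modulo $p_j$. So $f$ extends to a homeomorphism $h:C\to C'$, by the classification of Seifert fibrations relative to the boundary \cite{Hat}.

\textbf{Step 5: making this extension close.}
Suppose first that no $\lambda_i$ is $\pm1$. Since $\Phi$ preserves linking numbers with the circles, \eqref{eq:unit} shows that these linking numbers vanish on all the cusps. So $H_1(C')\to H_1(\sphere\setminus L')$ is zero, and $h$ is close.

Otherwise every $\lambda_i$ is $\pm1$, by \eqref{eq:unit} applied to the coordinates of $z$, or to $l_{12}$ for a thickened torus. Then $\Psi=h^{-1}\Phi$ is the identity on each $\hp(T_i)$. It also fixes the homology classes modulo $m$ of paths in the cusps. Join a base point to the cusps by paths $\gamma_i$ lying over disjoint arcs of the base, and write $\Psi(\gamma_i)=d_i\gamma_i$. We must make the classes of the $d_i$ in $H_1(C;\Z/m)$ equal.

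A twist along a torus parallel to $T_i$ changes $d_i$ by any combination of $z$ and $s_i$. This settles solid tori and thickened tori. In the other cases, $\Psi$ descends to the quotient of $\widehat B$ by the closed normal subgroup generated by torsion. This quotient is the completion of $\langle s_1,\dots,s_n\mid s_1\cdots s_n\rangle$, and in it $\prod_id_is_id_i^{-1}=1$. Modulo the third term of the lower central series, this says that
\[
\textstyle\sum_id_i\wedge s_i=0\quad\text{in }\bigwedge^2(\Zh^n/\sigma),\qquad\sigma=\sum_is_i .
\]

Write $d_i=\sum_ja_{ij}s_j$ modulo $z$ in $H_1(C;\Zh)$. Then $\sum_id_i\wedge s_i=w\wedge\sigma$ in $\bigwedge^2\Zh^n$ for some $w$. After subtracting $w$ from every $d_i$, the matrix $(a_{ij})$ is symmetric. Consider the vertical torus over a curve that cuts off just the $i$-th and $j$-th boundary circles of the base. A twist along it adds $s_i+s_j$ to both $d_i$ and $d_j$, modulo $z$. Together with the boundary twists, these twists realize all symmetric integer matrices. So we can make $h$ close.
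\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Necessity is clear. Conversely, all big faces of the foam $\surface$ are rigid by Lemma \ref{lem:rigid}(a). The homeomorphism given by Theorem \ref{thm:rigid} matches the solid parts containing $\infty$, so it can be isotoped to fix $\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
Equal coloring numbers give an equivalence of profinite trees, by Lemma \ref{lem:count}. In a solid part as in the statement, Proposition \ref{prop:refine} adds only tori and produces no chamber of type (I). So the boundary components of genus at least two lie on chambers of type (H), and are rigid. Now apply Theorem \ref{thm:complete}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $K$ be a properly embedded surface, one- or two-sided, in a compact connected orientable $3$-manifold $N$. Cutting along $K$ leaves a double cover $\widetilde K$ in the boundary. We call $K$ a \emph{Heegaard surface} if it is connected and the cut manifold consists of compression bodies with positive boundary $\widetilde K$. We need a relative version of the Reidemeister--Singer theorem and of its one-sided analogue, which is due to Rubinstein \cite{Rub}.

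\begin{lemma}\label{lem:RS}
Suppose that two Heegaard surfaces in $N$ have the same boundary and that their sum vanishes in $H_2(N;\F)$. Then they become isotopic relative to the boundary after adding trivial handles.
\end{lemma}

\begin{proof}
Let $K$ be any non-empty properly embedded surface. Take a handle decomposition of the cut manifold, built on $\widetilde K$, without $0$-handles. We call the cores of its $1$-handles a \emph{tunnel system}, and write $K^*$ for $K$ tubed along them.

Apply the usual Reidemeister--Singer theorem for manifolds with boundary \cite{Sch,Juh} to the components of the cut manifold. It shows that two tunnel systems are related by isotopies, slides, and the addition or removal of trivial arcs. So $K^*$ is well defined up to isotopy and trivial handles. For a Heegaard surface we may take $K^*=K$.

Let $K_1$ be $K$ tubed along one arc. Extend this arc to a tunnel system for $K$. The other arcs form a tunnel system for $K_1$, since the inside of the tube only attaches a $1$-handle to the positive boundaries of the complementary compression bodies. So $K_1^*=K^*$. The same holds if $K_1$ is the union of $K$ and a small sphere, because tubing $K_1$ gives back $K$.

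By hypothesis, the two given surfaces are the zero sets of two sections of one real line bundle which agree near $\partial N$. Along a generic path of sections, the zero set changes by the two moves above and their inverses. We can keep it non-empty by first arranging that the sections agree near one zero. The lemma follows.
\end{proof}

By Section \ref{sec:color}, only the implication $(2)\Rightarrow(3)$ of Theorem \ref{thm:main} remains. It is the case without circles of the following theorem, the point $\infty$ being fixed afterwards by an isotopy.

\begin{theorem}\label{thm:foam}
For every profinite isomorphism of foams $\Phi:X\to X'$ and every $m\ge1$, there is a stable equivalence following $\Phi$ modulo $m$.
\end{theorem}

\begin{proof}
We may assume that $m$ is even. The \emph{size} of a face is the pair (genus, number of boundary circles), ordered lexicographically. A \emph{top face} is a non-rigid big face of largest size. We use induction on the pair consisting of the size of the top faces and their number. If there is no top face, Theorem \ref{thm:rigid} applies.

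By Lemma \ref{lem:split} we may assume that all chambers are irreducible. Apply Proposition \ref{prop:refine} to each of them in turn. By Lemma \ref{lem:rigid}, big faces obtained by compressing or cutting a rigid face are rigid. Compressing a face, or cutting it along a non-peripheral curve, gives faces of smaller size. So no new top faces appear. If a top face is cut along a non-peripheral curve, we conclude by induction and Remark \ref{rmk:marker}.

We may therefore assume that every top face survives, up to collars. By Lemma \ref{lem:rigid}(c), each side of a top face $P$ is then one of the following:
\begin{itemize}
\item a compression body with positive boundary $P$;
\item a twisted $I$-bundle with horizontal boundary $P$;
\item a product joining $P$ to another top face.
\end{itemize}

Let $P_1,\dots,P_k$ be a maximal family of top faces joined by such products. Erase them to obtain a foam $X_1$ with the same circles. The adjacent chambers merge into one chamber $N$. A big face of $N$ lies in the negative boundary of a compression body and has a different chamber on its other side, so $X_1$ is indeed a foam.

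The same description holds in $X'$, and $\Phi$ induces a profinite isomorphism $X_1\to X_1'$. By induction it is followed, modulo any prescribed integer, by a stable equivalence $h$, with arcs $\alpha,\alpha'$ and $n$ handles. We discard any arcs that meet no face.

It remains to modify $h$ so that it matches the faces $P_i$. Their markers are then adjusted by Remark \ref{rmk:marker}. For $U$ we take a product or compression body next to $P_i$ if $\partial P_i\ne\emptyset$, and $N$ otherwise. The family $P_1,\dots,P_k$ is either a cycle or a chain, which gives three cases.

\textbf{Case 1. A chain with a twisted bundle at each end.}
The $I$-fibers form a line field on $N$ which is not orientable. It is orientable on $\partial N$, where it is transverse to parallel circles on tori. This is impossible, because $N$ embeds in $\sphere$ and so $H_1(\partial N)\to H_1(N)$ is onto.

\textbf{Case 2. A cycle.}
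Now $N$ fibers over the circle, and the $P_i$ are fibers. No face of $N$ is big, so the arcs miss $N$, and $h(N)=N'$. Let $n_T$ be the number of circles of $\partial P_1$ on a boundary torus $T$ of $N$. Choose $h$ to follow $\Phi$ modulo $M=m\prod_Tn_T$.

The cycle $h(P_1)-P_1'$ is homologous in $N'$ to a sum $\sum_Ta_T[T']$. The isomorphism $\Phi_*$ preserves intersection numbers with $P_1$. Testing on paths between markers, we find that all the $a_T$ are congruent modulo $M$. As $\sum_T[T']=0$, we may take them divisible by $M$. A suitable twist along a torus parallel to $T$ changes $a_T$ by $n_T$. So $m$-th powers of such twists make the cycle null-homologous, and $h$ still follows $\Phi$ modulo $m$.

Now $h(P_1)$ has a lift to the infinite cyclic cover $P_1'\times\mathbb R$ with boundary $\partial P_1'\times0$. So it is homotopic to $P_1'$ relative to the boundary, and hence isotopic to it by \cite[Corollary 5.5]{Wal}. The same result, applied in the complementary product, matches the other $P_i$.

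\textbf{Case 3. A chain with a compression body at one or both ends.}
The $P_i$ are level surfaces of an $I$-bundle $\mathcal I\subset N$ over a Heegaard surface $K$ of $N$. If both ends are compression bodies, we take $K=P_1$. Otherwise $K$ is the zero section of the twisted bundle, chosen so that $\partial K$ consists of circles of the foam. Choose $K'$ correspondingly. If $\partial N=\emptyset$, then $N=\sphere$, $K$ is two-sided, and we conclude by \cite{WalH}. So assume $\partial N\ne\emptyset$.

Intersection with $K$ defines a homomorphism $H_1(\sphere\setminus L,V_1;\F)\to\F$, where $V_1$ is the set of markers of $X_1$. This homomorphism is preserved by $\Phi$. For two-sided $K$, this is because $K$ is a face of $X$. For one-sided $K$, a path in the twisted bundle with ends on the horizontal face meets $K$ evenly exactly when it is homotopic into that face. Since $h$ follows $\Phi$ modulo $2$, we obtain:
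\begin{itemize}
\item[$(*)$] a path $\gamma$ in $N$ with ends in the interiors of faces meets $K$ with the same parity as $h(\gamma)$ meets $K'$.
\end{itemize}
Stabilization takes place in balls missing $L$ and the markers, so it does not affect these parities.

Isotope $\alpha\cap N$ into bridge position. That is, the arcs cross $\mathcal I$ in fibers, and meet the compression bodies in vertical arcs and arcs parallel into $\partial_+$. Free ends of $\alpha$ are shortened so as to play no part. Do the same with $\alpha'$, and adjust $h$ by these isotopies. By $(*)$, corresponding arcs meet $K$ and $K'$ with the same parity. After adding trivial bridges they meet them equally often.

Let $N_0$ be the exterior of $\alpha$ in the stabilized chamber $N$, and let $K_0=K(\alpha,n)\cap N_0$. Drilling out trivial arcs leaves compression bodies. Stabilization along a vertical arc inserts a product between $\partial_+$ and $\partial_-$. Stabilization along a bridge attaches $2n$ one-handles to $\partial_+$. So $K_0$ is a Heegaard surface of $N_0$, and likewise $K_0'$ is a Heegaard surface of $N_0'$.

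The surfaces $h(K_0)$ and $K_0'$ have the same Euler characteristic. After an isotopy along the arcs they have the same boundary. By $(*)$, their sum has even intersection with every path between faces. The same then holds for paths ending on the drilled tubes, since such an end can be slid along its tube to a face. So the sum vanishes in $H_2(N_0';\F)$.

By Lemma \ref{lem:RS}, $h(K_0)$ and $K_0'$ become isotopic relative to the boundary after adding the same number $r$ of trivial handles to each. In the two-sided case the sides correspond, because $h$ respects the faces of $\partial N\neq\emptyset$.

Adding these handles to $K$ amounts to stabilizing all the $P_i$ along a fiber $\beta$ of $\mathcal I$. By uniqueness of regular neighborhoods, we can continue the isotopy so that it matches the stabilized bundles, their level surfaces $P_i$, and the fibers $\beta,\beta'$. These isotopies do not change the map on $H_1(\sphere\setminus L,V_1)$. Finally, increase both $n$ and $r$ to $\max(n,r)$. We obtain a stable equivalence of $X$ and $X'$ with arcs $\alpha\cup\beta$ and $\alpha'\cup\beta'$, and these arcs meet only big faces.
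\end{proof}

\section{Examples}\label{sec:examples}

We use a standard consequence of an outermost arc argument. Let $R$ be a connected incompressible surface in the boundary of an irreducible $3$-manifold, and attach a $1$-handle along $R$. Then the cocore is, up to isotopy, the only non-separating compressing disk for the resulting surface.

Let $Y$ be the exterior of the $(5,7)$ torus knot. By \cite{BRZ}, $Y$ has two tunnels $\tau_1,\tau_2$ which are not related by any homeomorphism of $Y$. We write $\nbd$ for a regular neighborhood.

\subsection{Example 1}
Let $\surface_i$ be the union of $\partial Y$ and the frontier of $\nbd(\partial Y\cup\tau_i)$ in $Y$, with $\infty\notin Y$. Its components have genus one and two. The two frontiers are Heegaard surfaces of $Y$, so $\surface_1$ and $\surface_2$ are stably equivalent by the Reidemeister--Singer theorem. By Section \ref{sec:color}, their profinite trees are equivalent.

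An equivalence of the surfaces would match the non-separating disks of the two compression bodies, and hence the tunnels. So the surfaces are inequivalent. Thus the hypothesis of Theorem \ref{thm:complete} is needed already for components of genus two.

\subsection{Example 2}

\begin{proof}[Proof of Theorem \ref{thm:example}]
By \cite{Mye}, the solid torus $\overline{\sphere\setminus Y}$ contains a properly embedded arc $\beta$ whose exterior $E$ is irreducible and $\partial$-irreducible. Keep the ends of $\beta$ away from the tunnels, and put $\infty\in E$. Set
\[
N=Y\cup\nbd(\beta),\qquad H_i=\overline{N\setminus\nbd(\tau_i)}.
\]
Then $H_i$ is a genus two handlebody with the $1$-handle $\nbd(\beta)$ attached, so it is a handlebody of genus three. Pushed slightly into $H_i$, its boundary is a Heegaard surface of $N$. So $\partial H_1$ and $\partial H_2$ are stably equivalent, and their profinite trees are equivalent by Section \ref{sec:color}.

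Suppose that a homeomorphism $g$ of $\sphere$ carries $H_1$ to $H_2$. The exterior of $H_i$ is $E$ with the $1$-handle $\nbd(\tau_i)$ attached. By uniqueness of the non-separating disk, we may assume that $g$ preserves $E$ and carries $\nbd(\tau_1)$ to $\nbd(\tau_2)$.

The twice-punctured torus $\overline{\partial Y\setminus\nbd(\tau_i)}$ is incompressible in the handlebody $\overline{Y\setminus\nbd(\tau_i)}$. Indeed, a compressing disk would cut off from $Y$ a ball containing $\tau_i$, and $\pi_1(Y)$ would be a free factor of a free group.

So the cocore of $\nbd(\beta)$ is the only non-separating disk of $H_i$ with boundary in $\partial N$. We may therefore assume that $g$ preserves $\nbd(\beta)$ as well. Then $g$ restricts to a homeomorphism of $Y$ matching the tunnels, a contradiction.
\end{proof}

\begin{remark}
Arcs meeting the surface more than once are needed in Theorem \ref{thm:main}. Let $\surface_i$ consist of two parallel copies of $\partial H_i$. These surfaces are stably equivalent, by means of an arc crossing both copies. If trivial handles are added to one component at a time, the middle solid part becomes $\partial H_i\times I$ with $1$-handles attached. Its core $\partial H_i\times I$ is unique up to isotopy \cite{Bon}, so the resulting surfaces remain inequivalent.
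\end{remark}

\end{document}
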